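\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Circuit optimization for a line of qubits: A way to get depth $5n-3$ for Clifford circuits and $4n+3$ for CNOT circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Superconducting processors allow CNOT gates only between neighboring qubits, and adapting a circuit to this restriction adds gates and levels. Here, we lower the best known worst-case cost of this adaptation for $n$ qubits connected in a line. Specifically, every Clifford operation is realized in CNOT depth $5n-3$ by one fixed arrangement of $2n(n-1)$ CNOT gates, in which only the single-qubit gates depend on the operation. The best earlier bound was $6n$, and Goubault de Brugi\`ere, Javadi-Abhari, Cam and Martiel asked whether $5n$ is possible. More generally, every Clifford+T circuit with $t$ layers of T gates is realized in CNOT depth $(3t+5)n-3$. Further, with the help of single-qubit Clifford gates, every linear reversible circuit is realized in CNOT depth $4n+3$, which improves the bound $5n$ obtained by Kutin, Moulton and Smithline in 2007. The circuits are exact, are found in polynomial time, and need no ancillas, measurements or relabeling of the outputs.
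\end{abstract}

\section{Introduction}

The accuracy of a quantum computation is limited by the number of gates it uses and by the time it takes. Both grow when a circuit is adapted to a processor in which only some pairs of qubits interact. Sisodia et al.~\cite{sisodia} studied this problem for IBM's five-qubit processors QX2 and QX4. Following~\cite{dueck}, they replaced each unsupported CNOT gate of a Clifford+T circuit by a stored sequence of supported gates, tried all 120 placements of the qubits, and simplified the outcome. In their experiments, the shorter circuits gave higher fidelity and a larger violation of a Mermin inequality. However, the cost of a circuit rewritten gate by gate grows with the length of the given circuit, and a search over $n!$ placements is practical only for small $n$.

A different approach is to synthesize each Clifford part of the circuit anew, directly on the architecture. The standard case is a line of qubits, since a circuit for a line runs on any processor containing a path of that length. Kutin, Moulton and Smithline~\cite{kms} showed that every linear reversible circuit, i.e., every circuit of CNOT gates, can be realized on a line in depth $5n$. For general Clifford operations, the bound on the CNOT depth fell from $14n-4$~\cite{mr} through intermediate results to $7n-4$~\cite{my}. Very recently, Goubault de Brugi\`ere et al.~\cite{gjcm} obtained $6n$, or $5n$ if the outputs may be permuted. They list $5n$ as the best bound for linear reversible circuits, and ask whether all Clifford operations can be realized in that depth. More is known for richer architectures. Nemirovsky et al.~\cite{npbs} wrote every Clifford operation as four stages of commuting gates together with single-qubit gates. Maslov~\cite{maslov} combined this with CNOT networks programmed by phase gates to reach depth at most $4n$ on a cycle of even length.

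In this paper, both bounds for the line are improved (see Table~\ref{tab:bounds}). For Clifford operations we follow the four-stage strategy of~\cite{npbs,maslov}. Known circuits for one stage on a line have depth about $2n$, which suggests a total of $8n$. The new observation is that a stage can be given a triangular shape that fits against its own mirror image, so that each further stage adds only $n$ to the depth. For linear reversible circuits we start from the method of~\cite{kms} and remove all its SWAP gates. Doing so creates an unwanted phase, and we show that, after the circuit is rearranged, a single ladder of CNOT gates cancels this phase.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Operation} & \textbf{Earlier depth} & \textbf{New depth} & \textbf{CNOT gates used} \\ \hline
Clifford & $6n$~\cite{gjcm} & $5n-3$ & $2n(n-1)$ \\ \hline
Clifford+T, $t$ layers of T gates & $(5t+6)n$ & $(3t+5)n-3$ & $(3t+4)\,n(n-1)/2$ \\ \hline
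Linear reversible & $5n$~\cite{kms} & $4n+3$ & $2n^2-n-1$ \\ \hline
\end{tabular}
\caption{Worst-case upper bounds on the CNOT depth for a line of $n$ qubits. The entry $(5t+6)n$ is obtained by applying~\cite{gjcm} to each Clifford part and postponing all permutations to the last part.}
\label{tab:bounds}
\end{table}

Section~\ref{sec:method} gives the construction for Clifford and Clifford+T circuits. Section~\ref{sec:example} illustrates it on QX2 and QX4. Section~\ref{sec:more} treats linear reversible circuits, and Section~\ref{sec:conclusion} concludes.

\section{Optimized Clifford+T quantum circuits for the line architecture}\label{sec:method}

The wires are numbered $1,\dots,n$ from left to right, with $n\ge2$, and \emph{edge} $e$ joins wires $e$ and $e+1$. Single-qubit gates are allowed on every wire and CNOT gates on every edge. The direction of a CNOT does not matter, as Hadamard gates reverse it. A circuit has \emph{CNOT depth} at most $d$ if its CNOT gates can be given times in $\{1,\dots,d\}$ that strictly increase along every wire. This is the measure used in~\cite{mr,my,gjcm,maslov}. If each run of single-qubit gates on a wire is merged into one gate, such a circuit has at most $2d+1$ levels. Global phases are ignored, and $S=\mathrm{diag}(1,i)$. Sums of bits, vectors and matrices are taken over $\F$.

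We use the usual binary description of Clifford operations~\cite{ag}. The Pauli operator $X^aZ^b$ is written as the column $(a;b)\in\F^{2n}$. A Clifford operation acts on these columns by a symplectic matrix, which determines the operation up to single-qubit Pauli gates. For symmetric $\Gamma$ and invertible $M$, put
\[
\sZ(\Gamma)=\begin{pmatrix}I&0\\ \Gamma&I\end{pmatrix},\qquad
\sX(\Gamma)=\begin{pmatrix}I&\Gamma\\ 0&I\end{pmatrix},\qquad
\sK(M)=\begin{pmatrix}M&0\\ 0&M^{-\top}\end{pmatrix}.
\]
Here $\sZ(\Gamma)$ is the matrix of a diagonal operation made of $S$ and CZ gates, and $\sK(M)$ is the matrix of $\ket{x}\mapsto\ket{Mx}$. Conjugation by $H^{\otimes n}$ exchanges $\sZ(\Gamma)$ with $\sX(\Gamma)$ and turns $\sK(M)$ into $\sK(M^{-\top})$. Also,
\begin{equation}\label{eq:commute}
\sZ(\Gamma)\sK(M)=\sK(M)\sZ(M^{\top}\Gamma M),\qquad
\sX(\Gamma)\sK(M)=\sK(M)\sX(M^{-1}\Gamma M^{-\top}).
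\end{equation}

\subsection{A triangle of CNOT gates}

The building block is the following circuit $\Delta$, which has $n(n-1)/2$ gates.
\begin{quote}
For $j=2,\dots,n$, perform \emph{sweep} $j$: for $e=j-1,j-2,\dots,1$, apply a CNOT with control $e+1$ and target $e$.
\end{quote}
Let $\Delta'$ be its mirror image, obtained by exchanging wire $q$ with wire $n+1-q$. We call both circuits \emph{triangles}. Producing CZ gates by inserting $S$ gates in a CNOT circuit is the technique of~\cite{mr,my}. The next lemma also follows by iterating~\cite[Lemma~1]{gjcm}, but a direct proof is short.

\begin{lemma}\label{lem:span}
Let $\sK(M)$ be the matrix of a triangle. For every symmetric $\Gamma$, $S$ gates can be inserted in the triangle so that its matrix becomes $\sK(M)\sZ(\Gamma)$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\Delta$. At any moment, a wire holds a linear form $v$ in the inputs $x_1,\dots,x_n$, which we identify with its column of coefficients. By Eq.~(\ref{eq:commute}), an $S$ gate inserted there adds $vv^{\top}$ to $\Gamma$. So we must show that these matrices span all symmetric matrices.

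We claim that the forms seen on wires $1,\dots,j$ up to the end of sweep $j$ give all symmetric matrices supported on the first $j$ coordinates. For $j=1$, the input $x_1$ suffices. Before sweep $j$, wire $j$ holds $x_j$, and wires $1,\dots,j-1$ hold a basis $w_1,\dots,w_{j-1}$ of $\spn{x_1,\dots,x_{j-1}}$. The sweep leaves $x_j+s_e$ on wire $e$, where $s_e=w_e+\dots+w_{j-1}$. Now
\[
(x_j+s_e)(x_j+s_e)^{\top}=x_jx_j^{\top}+s_es_e^{\top}+\bigl(x_js_e^{\top}+s_ex_j^{\top}\bigr).
\]
The first term on the right comes from the input $x_j$, and the second is in the span by induction. Hence the bracket is in the span. Since $s_1,\dots,s_{j-1}$ are again a basis of $\spn{x_1,\dots,x_{j-1}}$, the brackets and $x_jx_j^{\top}$ supply the whole $j$th row and column.
\end{proof}

A triangle with inserted $S$ gates will be called a \emph{$Z$-stage}. With a Hadamard gate added at both ends of every wire, it will be called an \emph{$X$-stage}, and its matrix is then $\sK(M^{-\top})\sX(\Gamma)$. Either triangle can serve for either kind of stage. We never undo the linear map $M$. It is independent of $\Gamma$, so it can be allowed for in advance.

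\subsection{Fitting the triangles together}

In $\Delta$, the leftmost wires are busy for about $2n$ steps, while the rightmost wire is used once. In $\Delta'$ the opposite holds, and the two shapes match exactly.

\begin{lemma}\label{lem:fit}
A sequence $\Delta,\Delta',\Delta,\Delta',\dots$ of $m$ triangles, with single-qubit gates inserted anywhere, has CNOT depth at most $(m+1)n-3$.
\end{lemma}

\begin{proof}
In $\Delta$, give the gate of sweep $j$ on edge $e$ the time $2j-e-2$, which lies between $1$ and $2n-3$. On wire $q$, sweep $j$ uses edge $q$ at time $2j-q-2$ and then edge $q-1$ at time $2j-q-1$, whenever these gates exist. So the times on wire $q$ strictly increase and lie in $[q-1,\,2n-q-1]$. For $\Delta'$, the corresponding interval is $[n-q,\,n+q-2]$.

Delay the $r$th triangle by $(r-1)n$. The successive triangles then use wire $q$ during
\[
[q-1,\;2n-q-1],\qquad[2n-q,\;2n+q-2],\qquad[2n+q-1,\;4n-q-1],\qquad\dots
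\]
This pattern has period $2n$, and each interval begins after the preceding one ends. Thus the times strictly increase along every wire. The largest is $(m-1)n+2n-3$.
\end{proof}

Note that a layer of Hadamard or T gates between two triangles is not executed at one common moment. Each of its gates is applied when its own wire passes from one triangle to the next.

\subsection{Programming the triangles}

The next lemma is the four-stage decomposition of Nemirovsky et al.~\cite{npbs}, in the form needed here. It rests on the classical fact that, for every square matrix $N$ over any field, there is an invertible symmetric $Q$ with $QN=N^{\top}Q$~\cite{tz}. Then $P=NQ^{-1}$ is also symmetric, and $N=PQ$.

\begin{lemma}\label{lem:four}
Every symplectic matrix $g$ can be written as
\[
g=\sZ(\Gamma_4)\,\sX(\Gamma_3)\,\sZ(\Gamma_2)\,\sX(\Gamma_1)\,h,
\]
where the $\Gamma_r$ are symmetric and $h$ is the matrix of Hadamard gates on some of the wires.
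\end{lemma}

\begin{proof}
Let $(A_0\;B_0)$ be the upper half of $g$. It has rank $n$, and $A_0B_0^{\top}=B_0A_0^{\top}$. As in~\cite{ag}, choose a set $J$ indexing a basis of the columns of $A_0$, and let $h$ act on the wires outside $J$. The upper left block $A$ of $gh$ has the columns of $A_0$ inside $J$ and those of $B_0$ outside $J$. Suppose that $\rho A=0$ for a row $\rho$. Then $\rho A_0=0$, and $\rho B_0$ is supported in $J$. Since $A_0(\rho B_0)^{\top}=B_0(\rho A_0)^{\top}=0$, the choice of $J$ gives $\rho B_0=0$, and so $\rho=0$. Thus $A$ is invertible.

Any symplectic matrix with this upper left block satisfies
\[
\begin{pmatrix}A&B\\ C&D\end{pmatrix}=\sZ(CA^{-1})\,\sK(A)\,\sX(A^{-1}B),
\]
because the symplectic relations say that $CA^{-1}$ and $A^{-1}B$ are symmetric and that $D=A^{-\top}+CA^{-1}B$. Two such matrices therefore differ by a factor $\sZ(\cdot)$ on the left and a factor $\sX(\cdot)$ on the right. Write $A+I=PQ$ with $P,Q$ symmetric. The upper left block of $\sX(P)\sZ(Q)$ is $I+PQ=A$. Hence $gh=\sZ(\Gamma_4)\sX(P)\sZ(Q)\sX(\Gamma_1)$ for some symmetric $\Gamma_1,\Gamma_4$. The claim follows since $h^2=I$.
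\end{proof}

\begin{theorem}\label{thm:clifford}
Let $U=U_tD_tU_{t-1}\cdots U_1D_1U_0$ with $t\ge0$, where the $U_r$ are $n$-qubit Clifford operations and each $D_r$ is a layer of diagonal single-qubit gates, such as $T$ and $T^{\dagger}$. Then $U$ can be realized on a line with $(3t+4)\,n(n-1)/2$ CNOT gates, in CNOT depth at most $(3t+5)n-3$. The other gates are those of the $D_r$ and single-qubit Clifford gates, and the arrangement of the CNOT gates depends only on $n$ and $t$.

In particular, every Clifford operation can be realized on a line in CNOT depth at most $5n-3$.
\end{theorem}

\begin{proof}
First let $t=0$. Apply Hadamard gates $h$, and then four stages of kinds $X,Z,X,Z$ in this order. Use Eq.~(\ref{eq:commute}) to move all the factors $\sK(\cdot)$ to the left. The matrix of the circuit becomes
\[
\sK(M_*)\,\sZ(\Gamma_4)\,\sX(\Gamma_3)\,\sZ(\Gamma_2)\,\sX(\Gamma_1)\,h,
\]
where $M_*$ depends only on which triangles are used. Each $\Gamma_r$ is the image, under a fixed invertible congruence, of the matrix programmed in stage $r$. By Lemma~\ref{lem:span}, the four $\Gamma_r$ can therefore be chosen freely. If $g$ is the matrix of $U$, we obtain them and $h$ by applying Lemma~\ref{lem:four} to $\sK(M_*)^{-1}g$. Pauli gates at the input then make the circuit equal to $U$. This works for any choice of $\Delta$ or $\Delta'$ in each stage.

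Next, consider only three stages, of kinds $X,Z,X$. They realize all matrices $\sK(M_{**})\sX(\Gamma_3)\sZ(\Gamma_2)\sX(\Gamma_1)h$, with $M_{**}$ fixed. For any symplectic $g$, Lemma~\ref{lem:four} applied to $\sK(M_{**})^{-1}g$ and Eq.~(\ref{eq:commute}) give
\[
g=\sZ(\Gamma)\cdot\sK(M_{**})\,\sX(\Gamma_3)\,\sZ(\Gamma_2)\,\sX(\Gamma_1)\,h
\]
with $\Gamma$ symmetric. Thus every Clifford operation equals $EV$, where $E$ is a diagonal Clifford operation and $V$ consists of single-qubit Clifford gates followed by three stages.

For $t\ge1$, write $U_0=E_0V_0$ in this way, and then $U_rE_{r-1}=E_rV_r$ for $r=1,\dots,t-1$. Diagonal operations commute, so
\[
U=(U_tE_{t-1})\,D_tV_{t-1}\cdots D_2V_1D_1V_0 .
\]
Realize $U_tE_{t-1}$ with four stages. There are $3t+4$ triangles in all, and we choose them to alternate between $\Delta$ and $\Delta'$ throughout the circuit. Lemma~\ref{lem:fit} gives the depth for every $t\ge0$.
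\end{proof}

The factorization into two symmetric matrices is computable in polynomial time from the rational canonical form (see also~\cite{npbs2}). All the other steps are linear algebra over $\F$ and the usual tracking of Pauli signs~\cite{ag}.

\section{Benefit of the construction: An illustrative example}\label{sec:example}

To see where the saving comes from, take three wires. The template used in~\cite{sisodia} spends four CNOT gates on a single gate between wires 1 and 3, and it restores the middle wire. The triangle $\Delta$ has three CNOT gates, which produce in turn the forms
\[
x_1+x_2,\qquad x_2+x_3,\qquad x_1+x_3 .
\]
For bits $p$ and $q$ we have
\begin{equation}\label{eq:cz}
i^{\,p}\;i^{\,q}\;i^{-(p\oplus q)}=(-1)^{pq}.
\end{equation}
So $S$ gates on $x_1$ and $x_3$, with $S^{\dagger}$ on $x_1+x_3$, give a CZ gate between the two distant qubits. The other two CZ gates are available from the same three CNOT gates. The wires are not restored, and the proof of Theorem~\ref{thm:clifford} shows that they need not be.

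\subsection{Circuits for the QX2 and QX4 architectures}

Both processors contain the path Q0--Q1--Q2--Q3--Q4. Neither has a cycle through all five qubits, so the cycle construction of~\cite{maslov} does not apply to them. Table~\ref{tab:schedule} gives the schedule of Lemma~\ref{lem:fit} for $n=5$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|l|l|}
\hline
\textbf{Edge} & \textbf{$X$-stage, $\Delta$} & \textbf{$Z$-stage, $\Delta'$} & \textbf{$X$-stage, $\Delta$} & \textbf{$Z$-stage, $\Delta'$} \\ \hline
Q0--Q1 & 1, 3, 5, 7 & 9 & 11, 13, 15, 17 & 19 \\ \hline
Q1--Q2 & 2, 4, 6 & 8, 10 & 12, 14, 16 & 18, 20 \\ \hline
Q2--Q3 & 3, 5 & 7, 9, 11 & 13, 15 & 17, 19, 21 \\ \hline
Q3--Q4 & 4 & 6, 8, 10, 12 & 14 & 16, 18, 20, 22 \\ \hline
\end{tabular}
\caption{Times of the 40 CNOT gates that realize any five-qubit Clifford operation on QX2 or QX4.}
\label{tab:schedule}
\end{table}

Thus, a five-qubit Clifford circuit of any length, with any placement of the qubits, can be replaced by one of CNOT depth 22. The bounds of~\cite{my} and~\cite{gjcm} are 31 and 30. Each layer of T gates adds 30 CNOT gates and 15 to the depth. These are worst-case guarantees. For a particular small circuit, rewriting~\cite{sisodia} or exact search~\cite{sat} may give a much shorter result.

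The table also shows a pattern that holds for every $n$: edge $e$ is used at the times $e,e+2,\dots,e+4n-2$. In other words, every Clifford operation consists of $2n$ copies of one staircase of $n-1$ CNOT gates, with suitable single-qubit gates between the CNOT gates.

\section{More results: Optimized circuits for linear reversible functions}\label{sec:more}

We now turn to the operations $\ket{x}\mapsto\ket{Ax}$ with $A$ invertible. The wires hold an ordered basis $w=(w_1,\dots,w_n)$ of linear forms, and we write
\[
L_k(w)=\spn{w_1,\dots,w_k},\qquad R_k(w)=\spn{w_{n-k+1},\dots,w_n}.
\]
The task is to turn the input basis $x$ into the output basis $z=Ax$. The method of~\cite{kms} has two steps. A sorting step of depth $2n$ reaches a basis $u$ with $R_k(u)=L_k(z)$ for all $k$. An elimination step then turns $u$ into $z$. It has depth $3n$, because it uses SWAP gates, which cost three CNOT gates each. We first carry out the elimination with two CNOT gates per exchange. The resulting circuit is triangular, so we then split the sorting step in two parts that fill the space on either side of it.

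\subsection{Elimination without SWAP gates}

The operation $W\ket{p,q}=\ket{q,p+q}$ takes two CNOT gates. For $\mu\in\{0,1\}$, define the \emph{box}
\[
G_\mu\ket{p,q}=(-1)^{pq}\,\ket{q,\;p+\mu q}.
\]
Both boxes take two CNOT gates, since
\[
G_0=(I\otimes H)\,W\,(H\otimes I),\qquad G_1=(I\otimes S^{\dagger})\,W\,(S\otimes S).
\]
The first identity holds because $W$ is a CNOT with target on the left, followed by a SWAP. It is the familiar realization of a SWAP combined with a CZ gate (cf.~\cite{schuch}). The second follows from Eq.~(\ref{eq:cz}). The sign in $G_1$ is included on purpose: when \emph{every} box carries the sign, the total takes a simple form.

\begin{lemma}\label{lem:elim}
Let $u$ and $v$ be ordered bases with $R_k(u)=L_k(v)$ for all $k$. Then $\ket{u_1,\dots,u_n}\mapsto\ket{v_1,\dots,v_n}$ is realized exactly by a circuit with $n^2-1$ CNOT gates, which consists of single-qubit Clifford gates and the following two parts.
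\begin{enumerate}
\item For $a=1,\dots,n-1$, a sweep of boxes on the edges $n-1,n-2,\dots,a$.
\item A ladder of single CNOT gates on the edges $1,2,\dots,n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_0=0$ and $y_c=v_c+v_{c-1}$, so that $v_c=y_1+\dots+y_c$ and $R_k(u)=\spn{y_1,\dots,y_k}$. We expand all forms in the basis $y$. The following holds before sweep $a$:
\begin{quote}
wires $1,\dots,a-1$ hold $y_1,\dots,y_{a-1}$, and for each $c\ge a$, wire $n+a-c$ holds a form in $y_c+\spn{y_a,\dots,y_{c-1}}$.
\end{quote}
For $a=1$ this is the hypothesis. If it holds for $a$, then wire $n$ holds $y_a$, and the sweep carries $y_a$ to wire $a$. In each box, choose $\mu$ to be the coefficient of $y_a$ in the left input. That input then moves one wire to the right and loses its $y_a$ term, which gives the statement for $a+1$. After the last sweep, the wires hold $y_1,\dots,y_n$.

We next compute the accumulated sign $(-1)^{\Phi}$. Define bits $\eta_c$ by
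\[
u_1+\dots+u_n=\sum_{c=1}^n\eta_c\,y_c .
\]
Only $u_1$ contains $y_n$, so $\eta_n=1$. Each sweep only deletes the terms in its own variable from the remaining forms. Hence, before sweep $a$, the forms on wires $a,\dots,n$ add up to $\sum_{c\ge a}\eta_cy_c$. The left inputs of the boxes of this sweep are all these forms except $y_a$, and the right input is always $y_a$. So the sweep contributes
\[
y_a\Bigl(y_a+\sum_{c\ge a}\eta_cy_c\Bigr)=(1+\eta_a)\,y_a+\sum_{c>a}\eta_c\,y_ay_c
\]
to $\Phi$, where we used $y_a^2=y_a$ for bits. This expression vanishes for $a=n$. Summing over $a=1,\dots,n$ gives
\begin{equation}\label{eq:phase}
\Phi=\sum_{c=1}^{n}(1+\eta_c)\,y_c+\sum_{c=2}^{n}\eta_c\,v_{c-1}\,y_c .
\end{equation}

The first sum is canceled by a $Z$ gate on each wire $c$ with $\eta_c=0$. Now, for $c=2,\dots,n$, apply a CNOT with control $c-1$ and target $c$. Its inputs are $v_{c-1}$ and $y_c$, and it leaves $v_c$ on wire $c$. If $\eta_c=1$, place $S$ on both inputs and $S^{\dagger}$ on the output of the target. By Eq.~(\ref{eq:cz}), this cancels the term $v_{c-1}y_c$ of Eq.~(\ref{eq:phase}). The wires finally hold $v$, and no phase remains. The number of CNOT gates is $n(n-1)+(n-1)$.
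\end{proof}

For example, take $u=(x_1,x_2,x_3)$ and $v=(x_3,x_2,x_1+x_2)$. Then $y=(x_3,x_2+x_3,x_1)$ and $\eta=(0,1,1)$. The boxes are $G_1,G_0,G_0$, and they give
\[
\Phi=x_2x_3+x_1x_3+x_1(x_2+x_3)=x_2x_3+x_1x_2 .
\]
This equals $y_1+v_1y_2+v_2y_3$, as Eq.~(\ref{eq:phase}) requires.

\subsection{Sorting from both sides}

We use the odd--even transposition sort~\cite[Sec.~5.3.4]{knuth}. In round $s=1,\dots,n$, for every $k\equiv s\pmod 2$ with $1\le k\le n-1$, the \emph{comparator} $(k,s)$ puts the entries in positions $k$ and $k+1$ in increasing order. These $n(n-1)/2$ comparators sort every list of length $n$.

Call $(k,s)$ \emph{early} if $s\le k-2$, and \emph{late} otherwise, i.e., if $s\ge k$. Suppose that $(k',s')$ precedes an early comparator $(k,s)$ and shares a position with it. Then $s'\le k-3\le k'-2$, so it is early too. The outcome of the sort is therefore unchanged if all early comparators are executed first.

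The next lemma is the sorting step of~\cite{kms}, divided between the input and the output. Working from both sides to fill a rectangle is an idea known from the design of interferometers~\cite{clements}.

\begin{lemma}\label{lem:sort}
For any ordered bases $x$ and $z$, there are CNOT circuits $C_{\rm in}$ and $C_{\rm out}$ and ordered bases $u$ and $v$ such that $C_{\rm in}$ turns $x$ into $u$, $C_{\rm out}$ turns $v$ into $z$, and $R_k(u)=L_k(v)$ for all $k$. The circuit $C_{\rm in}$ has at most two gates on edge $n-k$ for each early comparator $(k,s)$. The circuit $C_{\rm out}$ has at most two gates on edge $k$ for each late comparator $(k,s)$. In both circuits, the gates come in order of increasing $s$.
\end{lemma}

\begin{proof}
Expand forms in the basis $z$, and call the largest index occurring in a form its leading index. Go through $x_n,x_{n-1},\dots,x_1$. To the $k$th of these, add previously treated forms until its leading index differs from all the earlier ones. Call this index $\pi(k)$ and the resulting form $f_{\pi(k)}$. Then $\pi$ is a permutation. For any permutation $\sigma$, put $F_k(\sigma)=\spn{f_{\sigma(1)},\dots,f_{\sigma(k)}}$. By construction,
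\[
F_k(\pi)=R_k(x),\qquad F_k(\mathrm{id})=L_k(z)\qquad\text{for all }k.
\]
Sort the list $\pi$, and let $\sigma_*$ be the list after the early comparators. A comparator $(k,s)$ can change $F_k$, but no other member of the chain $F_1\subset\dots\subset F_n$.

Such a change costs at most two CNOT gates. Indeed, suppose that the wires hold $w$ and that $R_j(w)=F_j$ for all $j$. Let $(p,q)=(w_{n-k},w_{n-k+1})$. The new $F_k$ lies between $F_{k-1}$ and $F_{k+1}$, where $F_0=\{0\}$. So it is spanned by $F_{k-1}$ and one of $q$, $p+q$, $p$. Accordingly, replace $(p,q)$ by $(p,q)$, $(p,p+q)$ or $(p+q,p)$. This takes zero, one or two gates on edge $n-k$, and it preserves $R_j$ for $j\ne k$. By symmetry, a change of $L_k$ alone takes at most two gates on edge $k$.

Starting from $x$ and following the early comparators, we obtain $C_{\rm in}$ and $u$ with $R_k(u)=F_k(\sigma_*)$. Starting from $z$ and undoing the late comparators in reverse order, we obtain a circuit that turns $z$ into a basis $v$ with $L_k(v)=F_k(\sigma_*)$. Its inverse is $C_{\rm out}$.
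\end{proof}

\begin{theorem}\label{thm:linear}
For every invertible $n\times n$ matrix $A$ over $\F$, the operation $\ket{x}\mapsto\ket{Ax}$ can be realized on a line with single-qubit Clifford gates and at most $2n^2-n-1$ CNOT gates, in CNOT depth at most $4n+3$.
\end{theorem}

\begin{proof}
Take $z=Ax$ in Lemma~\ref{lem:sort}. Apply $C_{\rm in}$, then the circuit of Lemma~\ref{lem:elim}, and then $C_{\rm out}$. This realizes the operation with at most $n(n-1)+n^2-1$ CNOT gates. Let \emph{slot} $\ell$ consist of the times $2\ell-1$ and $2\ell$, and schedule the gates as follows.
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
\textbf{Gates} & \textbf{Edge} & \textbf{When} \\ \hline
Early comparator $(k,s)$ & $n-k$ & slot $s$ \\ \hline
Box of sweep $a$, where $a\le e$ & $e$ & slot $n-e+2(a-1)$ \\ \hline
Ladder gate & $e$ & time $2(n+e)-1$ \\ \hline
Late comparator $(k,s)$ & $k$ & times $2(n+s)+2$ and $2(n+s)+3$ \\ \hline
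\end{tabular}
\end{center}
We check the order on wire $q$, which is touched only by the edges $q-1$ and $q$.

The early comparators on these edges have $k\le n-q+1$. They lie in distinct rounds $s\le n-q-1$. Sweep $a$ then uses edge $q$ in slot $n-q+2a-2$ and edge $q-1$ in the next slot, whenever these boxes exist. So the boxes occupy increasing slots between $n-q$ and $n+q-2$, and they end by time $2(n+q)-4$. The ladder uses the wire only at the times $2(n+q)-3$ and $2(n+q)-1$. The late comparators on the wire lie in distinct rounds $s\ge k\ge q-1$, so they begin no earlier than time $2(n+q)$.

Hence the times strictly increase along every wire. All of them lie between $1$ and $4n+3$.
\end{proof}

This bound is below $5n$ for $n\ge4$, and below the bound of Theorem~\ref{thm:clifford} for $n\ge7$. The circuits of~\cite{kms} contain only CNOT gates, whereas ours also contain single-qubit gates. Theorem~\ref{thm:linear} is therefore a statement about quantum circuits, and makes no claim about circuits built from CNOT gates alone.

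\section{Conclusion}\label{sec:conclusion}

We have shown that, on a line of $n$ qubits, every Clifford operation has CNOT depth at most $5n-3$, which answers the question raised in~\cite{gjcm}. Each layer of T gates adds at most $3n$ to this depth, and every linear reversible function has CNOT depth at most $4n+3$. The mapping problem of~\cite{sisodia} thus has a polynomial-time solution whose cost is bounded in terms of the number of qubits and the number of T layers alone, on any processor with a path through the qubits in use. No experiment or simulation is reported here, and the effect of these savings on fidelity remains to be measured.

We do not claim that the constants 5 and 4 are optimal. Reversing the order of the qubits has operator Schmidt rank $4^{\min(e,n-e)}$ across edge $e$, and a CNOT on that edge at most doubles this rank. Adding up over the edges at wire $\lceil n/2\rceil$ gives the lower bound $2n-2$ on the worst-case depth for both classes. The Clifford circuit constructed here has only enough gates to fill about $4n$ layers, and the remaining $n$ is due to its two idle corners. The proof of Theorem~\ref{thm:linear} puts such corners to use, and it is natural to ask whether the same can be done for all Clifford operations.

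\end{document}
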